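# A short proof of the quantitative two-phase theorem for harmonic measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azzam, Mourgoglou and Tolsa proved that an $A_\infty$-type condition between the harmonic measures of two disjoint CDC domains forces a big piece of both measures onto a uniformly rectifiable set. We give a short proof that uses no singular integrals, no blow-ups and no qualitative two-phase theorem. Its tools are a Rellich identity, the Alt–Caffarelli–Friedman formula and David's theorem on Semmes surfaces. It also shows that, with no $A_\infty$ hypothesis, all but an arbitrarily small part of the minimum of the two measures lies on one uniformly rectifiable set, with uniform constants.

## 1. Introduction

Let $n\ge1$. Balls are open. A domain $\Omega\subsetneq\mathbb R^{n+1}$ satisfies the *capacity density condition* (CDC) with constant $c_*$ if
$$\operatorname{Cap}\big(\overline{B(x,r)}\setminus\Omega,\ B(x,2r)\big)\ge c_*r^{n-1}\qquad(x\in\partial\Omega,\ 0<r<\operatorname{diam}\partial\Omega).$$
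A closed set $\Sigma$ is *uniformly rectifiable* (UR) if, uniformly for $x\in\Sigma$ and $0<r\le\operatorname{diam}\Sigma$, the measure $\mathcal H^n(\Sigma\cap B(x,r))$ is comparable to $r^n$, and a fixed fraction of it lies on the image of an $n$-ball of radius $r$ under a map with bounded Lipschitz constant.

Throughout, $\Omega_1,\Omega_2$ are disjoint CDC domains and $F=\partial\Omega_1\cap\partial\Omega_2$. We write $\omega_i$ for the harmonic measure of $\Omega_i$ with pole $p_i$, discarding any mass at infinity, and $\delta_i=\operatorname{dist}(p_i,\partial\Omega_i)$.

**Theorem A** (Azzam–Mourgoglou–Tolsa). *There is $c_0=c_0(n,c_*)\in(0,1)$ with the following property. Let $0<\varepsilon<1$ and $0<\varepsilon'\le c_0/2$. Let $B$ be a ball centered on $F$ with $\operatorname{diam}B\le\min_i\operatorname{diam}\partial\Omega_i$, and let $p_i\in\frac14B\cap\Omega_i$. Suppose that, for all Borel sets $E\subset B$,*
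$$\omega_1(E)\le\varepsilon\,\omega_1(B)\quad\Longrightarrow\quad\omega_2(E)\le\varepsilon'\omega_2(2B).\tag{1.1}$$
*Then there is a UR set $\Sigma$, with constants depending only on $n,c_*,\varepsilon$, such that*
$$\omega_i(\Sigma\cap F\cap B)\ge c_0\varepsilon/4\qquad(i=1,2).$$
*If moreover $p_1$ is a corkscrew point, so that $\delta_1\ge a\,r(B)$, then $\mathcal H^n(\Sigma\cap F\cap B)\ge c(n,c_*,\varepsilon,a)\,r(B)^n$.*

This is [AMT20, Theorem 1.1], with the constants made explicit and with (1.1) assumed for one ball only.

### Previous work

The qualitative statement is that mutual absolute continuity of $\omega_1$ and $\omega_2$ implies rectifiability. In the plane it is due to Bishop, Carleson, Garnett and Jones [BCGJ] for Jordan curves and to Bishop [Bi] in general. In higher dimensions, after a dimension result of Kenig, Preiss and Toro [KPT], it was proved in [AMT17] for CDC domains and in [AMTV] for all domains.

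To my knowledge, the only previous proof of Theorem A is that of [AMT20]. It uses:

- a compactness theorem for CDC domains, combined with [AMTV], to find a flat ball;
- non-homogeneous $Tb$ theory, to bound the Riesz transform;
- the Nazarov–Tolsa–Volberg solution of the David–Semmes problem [NTV1] and a construction from [NTV2], where the density is large;
- the Girela-Sarrión–Tolsa criterion [GT], where the density is small.

Riesz transforms remain the standard route to such results; see the survey [To] and the recent work [LT] on points of vanishing density.

### What is new

We use none of the results in this list, and we prove a stronger statement. Let $\lambda=\omega_1\wedge\omega_2$ be the largest measure dominated by both $\omega_1$ and $\omega_2$.

**Theorem B.** *Suppose $\delta_i\le\operatorname{diam}\partial\Omega_i$ for $i=1,2$, and put $\ell=\min(\delta_1,\delta_2)$. For every $\kappa\in(0,1)$ there are a compact set $K\subset F$ and a UR set $\Sigma\supset K$ such that $\lambda(\mathbb R^{n+1}\setminus K)\le\kappa$ and*
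$$C^{-1}(r/\ell)^n\le\omega_i(B(x,r))\le C(r/\ell)^n\qquad(x\in K,\ 0<r\le\ell,\ i=1,2).\tag{1.2}$$
*The constant $C$ and the UR constants depend only on $n,c_*,\kappa$.*

Letting $\kappa\to0$ shows that $\lambda$ is $n$-rectifiable, which also recovers the qualitative statement for CDC domains.

As in [AMT17, AMT20], the Alt–Caffarelli–Friedman (ACF) formula gives the upper bound in (1.2) on a set where $\omega_1$ and $\omega_2$ are comparable. The rest follows from two lemmas. Lemma 3.1 says that the density of harmonic measure cannot become small throughout a doubling ball. Lemma 4.1 says that a non-doubling ball forces the ACF functional to drop at nearby points. Together they give the lower bound in (1.2), in Section 5. The set $\Sigma$ is then a union of $K$, spheres and a hyperplane (Section 6).

The identity behind Lemma 3.1 is that of Jerison and Kenig [JK]. They used it to bound the Poisson kernel of a Lipschitz domain in $L^2$ from above. We use it as a lower bound, which needs no geometry. The principle that gaps between two domains reduce the product of their harmonic measures is classical; see [BCGJ], and [AKN, FTV] for much finer versions. Completing a set by adding pieces at Whitney scales is a standard device.

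## 2. Classical tools

We write $X\lesssim Y$ for $X\le CY$, and $X\approx Y$ for $X\lesssim Y\lesssim X$. Constants depend on $n$ and $c_*$, and from Section 4 on also on $\kappa$. Any other dependence is indicated.

**Maximal inequality** [Ma, Theorem 2.19]. For finite Borel measures $\nu,\sigma$ and $t>0$,
$$\sigma\{x:\ \nu(B(x,r))>t\,\sigma(B(x,r))\text{ for some }r>0\}\lesssim\|\nu\|/t.\tag{2.1}$$

**David's theorem** ([Da, Proposition 2]; see also [DJ]). Let $\Sigma\subset\mathbb R^{n+1}$ be closed. Suppose that, for all $z\in\Sigma$ and $R>0$, we have $\mathcal H^n(\Sigma\cap B(z,R))\approx R^n$, and $B(z,R)$ contains two balls of radius $\gtrsim R$ lying in different components of $\mathbb R^{n+1}\setminus\Sigma$. Then $\Sigma$ is UR, with constants depending only on $n$ and the implicit constants.

**The Friedland–Hayman bound.** Give $\mathbb S^n$ its normalized measure $|\cdot|$. For a continuous $f\in W^{1,2}(\mathbb S^n)$ with $f\ge0$ and $f\not\equiv0$, define $\gamma(f)\ge0$ by
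$$\gamma(f)\big(\gamma(f)+n-1\big)=\|\nabla f\|_2^2\big/\|f\|_2^2.$$
Then
$$\gamma(f)\ge2\big(1-|\{f>0\}|\big).\tag{2.2}$$
Indeed, with $s=|\{f>0\}|$, the lower bound of [FH] used in [ACF, Section 5] is $2(1-s)$ for $s\ge\frac14$, and $\frac12\log\frac1{4s}+\frac32\ge2(1-s)$ for $s\le\frac14$. For $n=1$, Wirtinger's inequality gives $\gamma(f)\ge\frac1{2s}\ge2(1-s)$.

**The ACF formula** ([ACF, Section 5], [CS, Chapter 12]). Let $u_1,u_2\ge0$ be continuous subharmonic $W^{1,2}$ functions in a ball centered at $y$, with $u_1u_2=0$ and $u_i(y)=0$. Put
$$J_i(y,t)=\frac1{t^2}\int_{B(y,t)}\frac{|\nabla u_i(z)|^2}{|z-y|^{n-1}}\,dz,\qquad J=J_1J_2.$$
Then $J$ is locally absolutely continuous in $t$, and for a.e. $t$ with $J(y,t)>0$,
$$t\,\partial_t\log J(y,t)\ge2\big(\gamma(f_1)+\gamma(f_2)-2\big),\qquad f_i=u_i(y+t\,\cdot)|_{\mathbb S^n}.\tag{2.3}$$
By (2.2), $J(y,\cdot)$ is therefore nondecreasing.

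Since (2.3) is often stated with first eigenvalues, we recall the computation. Rescale to $y=0$, $t=1$, and let $I=t^2J_i$, $u=u_i$, $\gamma=\gamma(f_i)$. Then
$$I'(1)=\int_{\partial B(0,1)}\Big((\partial_\nu u)^2+\gamma(\gamma+n-1)u^2\Big)\ge2\gamma\int_{\partial B(0,1)}\Big(u\,\partial_\nu u+\tfrac{n-1}2u^2\Big)\ge2\gamma I(1).$$
The last step is Green's formula with $\Delta u^2\ge2|\nabla u|^2$.

**CDC estimates.** Let $\Omega$ be a CDC domain with harmonic measures $\omega^p$, and let $\delta(p)=\operatorname{dist}(p,\partial\Omega)$. Extend its Green function $g_p$ by zero outside $\Omega$. Away from $p$, the function $g_p$ is continuous, subharmonic and locally $W^{1,2}$, and $\Delta g_p=\omega^p$.

There are $c_0,\alpha\in(0,1)$ such that, for $\xi\in\partial\Omega$, $0<R\le\operatorname{diam}\partial\Omega$ and $y\in\Omega\cap B(\xi,R)$,
$$\omega^y(B(\xi,R))\ge c_0\quad\text{if }|y-\xi|<R/2,\tag{2.4}$$
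$$\omega^y(B(\xi,R)^c)\lesssim\Big(\frac{|y-\xi|}R\Big)^\alpha,\qquad v(y)\lesssim\Big(\frac{|y-\xi|}R\Big)^\alpha\sup_{B(\xi,R)}v.\tag{2.5}$$
Here $v\ge0$ is any continuous function on $B(\xi,R)$ that is harmonic in $\Omega\cap B(\xi,R)$ and zero elsewhere. For (2.4) see [HKM, Lemma 11.21]; iterating it with the maximum principle gives (2.5). The constant $c_0$ is the one in Theorem A.

We also use Jensen's formula. If $v$ is continuous and subharmonic near $\overline{B(x,t)}$ and $v(x)=0$, then
$$\operatorname{avg}_{\partial B(x,t)}v=c_n\int_0^t\Delta v(B(x,s))\,s^{-n}\,ds.\tag{2.6}$$
The following consequences are standard.

**Lemma 2.1.** *Let $p\in\Omega$, $x\notin\Omega$ and $0<R\le\min(|x-p|,\operatorname{diam}\partial\Omega)$. Write $g=g_p$ and $\omega=\omega^p$.*

(a) *If $5r\le R$, then*
$$r^{1-n}\omega(B(x,r))\lesssim\sup_{B(x,2r)}g,\qquad\sup_{B(x,r)}g\lesssim r^{1-n}\omega(B(x,5r)).$$

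(b) *If $x\in\partial\Omega$ and $|y-x|<R/5$, then $g(y)\lesssim R^{1-n}(|y-x|/R)^\alpha$.*

(c) *If $20r\le R$ and $0<\omega(B(x,20r))\le M\omega(B(x,r))$, then some $q\in\Omega\cap B(x,2r)$ satisfies*
$$g(q)\gtrsim r^{1-n}\omega(B(x,r)),\qquad r\lesssim_M\delta(q)\le2r.$$

*Proof.* (a) The first inequality follows from (2.6). For the second, we may assume there is $\xi\in\partial\Omega\cap B(x,r)$, since otherwise $g=0$ on $B(x,r)$. Let $m(t)=\operatorname{avg}_{\partial B(\xi,t)}g$. Subharmonicity gives $\sup_{B(\xi,2r)}g\lesssim m(4r)$. So (2.5) gives $m(\tau r)\le\frac12m(4r)$ for a small constant $\tau$. By (2.6),
$$m(4r)\le2\big(m(4r)-m(\tau r)\big)\lesssim r^{1-n}\omega(B(\xi,4r)).$$

(b) Combine (a), with $r=R/5$, and (2.5).

(c) By (a), some $q\in B(x,2r)$ satisfies the lower bound on $g(q)$. Clearly $\delta(q)\le2r$. If $\delta(q)<r$, then (2.5) and (a) give
$$g(q)\lesssim(\delta(q)/r)^\alpha\sup_{B(x,4r)}g\lesssim M(\delta(q)/r)^\alpha g(q).\qquad\square$$

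## 3. The density cannot become small throughout a ball

This section concerns a single CDC domain $\Omega$ with $\operatorname{diam}\partial\Omega\ge1$ and a pole $p$ with $\delta(p)\ge1$. Write $u=g_p$ and $\omega=\omega^p$.

**Lemma 3.1.** *There is $L=L(n,c_*)\ge256$ with the following property. Let $x\notin\Omega$ and $0<r\le1/L$, and suppose $0<\omega(B(x,20r))\le M\omega(B(x,r))$. Then every $1$-Lipschitz function $s:\mathbb R^{n+1}\to(0,\infty)$ with $s(x)\le2r$ satisfies*
$$\frac{\omega(B(x,r))^2}{r^n}\lesssim_M\int_{B(x,Lr/4)}\frac{\omega(B(y,s(y)))}{s(y)^n}\,d\omega(y).\tag{3.1}$$

*Proof.* Take $q$ from Lemma 2.1(c) and make it the origin. Let $d=\delta(q)$ and $g=g_q$. Put $R=\Lambda d$ and $L=32\Lambda$, where $\Lambda>20$ will be chosen depending only on $n,c_*$. Then $R\le1$ and $B(0,3R)\subset B(x,Lr/4)$.

*Step 1: two bounds for $g$.* Let $\xi\in\partial\Omega$ be nearest to $q$. For $y\in\Omega$ with $|y|\ge R/2$, apply Lemma 2.1(b) at $\xi$ with pole $y$ and radius $R/4$. By symmetry of the Green function,
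$$g(y)=g_y(q)\lesssim\Lambda^{-\alpha}R^{1-n}\qquad(|y|\ge R/2).\tag{3.2}$$
Lemma 2.1(b) with pole $q$, and Harnack's inequality in $B(0,d)\setminus\{0\}$, give $g\lesssim d^{1-n}$ on $\partial B(0,d/2)$. On that sphere $u\approx u(q)$. Since $u$ is positive and superharmonic in $\Omega$, the maximum principle, applied along an exhaustion of $\Omega$, gives
$$g\lesssim\frac{d^{1-n}}{u(q)}\,u\qquad\text{outside }B(0,d/2).\tag{3.3}$$

*Step 2: a vector field with nonzero flux.* Put
$$V(y)=\big(2\,y\cdot\nabla g+(n-1)g\big)\nabla g-|\nabla g|^2\,y.$$
Direct differentiation shows that $\operatorname{div}V=0$ in $\Omega\setminus\{0\}$. So its flux
$$\Phi=\int_{\partial B(0,t)}\Big[\big(t\,\partial_\nu g+(n-1)g\big)\partial_\nu g-t|\nabla_{\rm tan}g|^2\Big]$$
does not depend on $t\in(0,d)$. Write $g=\mathcal E-h$, where $\mathcal E$ is the fundamental solution and $h$ is harmonic. We let $t\to0$ and use $\int_{\partial B(0,t)}\partial_\nu g=-1$.

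If $n=1$, then $t\,\partial_\nu g\to-\frac1{2\pi}$, so $\Phi=\frac1{2\pi}$. If $n\ge2$, then $t\,\partial_\nu\mathcal E+(n-1)\mathcal E=0$, so
$$\Phi=(n-1)h(0)=(n-1)\int\mathcal E\,d\omega^q.$$
By (2.4), $\omega^q(B(\xi,3d))\ge c_0$. Hence in both cases
$$\Phi\gtrsim d^{1-n}.\tag{3.4}$$

*Step 3: a cutoff.* Replacing $s$ by $\frac d{Lr}s$ increases the right side of (3.1) by at most the factor $(Lr/d)^n$. So we may assume $s\le d$ on $B(0,3R)$.

By Vitali's lemma, the compact set $\partial\Omega\cap\overline{B(0,2R)}$ is covered by finitely many balls $B_j=B(y_j,t_j)$ centered on it, with $t_j=s(y_j)/100$ and with the balls $\frac13B_j$ disjoint. On $20B_j$ we have $80t_j\le s\le120t_j$. Consequently the balls $20B_j\subset B(0,3R)$ have bounded overlap, and $20B_j\subset B(y,s(y))$ for $y\in20B_j$. Thus
$$\sum_j\frac{\omega(20B_j)^2}{t_j^n}\lesssim\int_{B(x,Lr/4)}\frac{\omega(B(y,s(y)))}{s(y)^n}\,d\omega(y).\tag{3.5}$$

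Choose smooth cutoffs $\chi,\chi_j$ with values in $[0,1]$ as follows: $\chi$ equals $1$ on $B(0,R)$ and is supported in $B(0,2R)$, while $\chi_j$ equals $1$ on $B_j$ and is supported in $2B_j$. We may take $|\nabla\chi|\lesssim1/R$ and $|\nabla\chi_j|\lesssim1/t_j$. The restriction of $\psi=\chi\prod_j(1-\chi_j)$ to $\Omega$ has compact support and equals $1$ near $0$. By the divergence theorem,
$$\Phi=-\int_\Omega V\cdot\nabla\psi\le\int_\Omega|V||\nabla\chi|+\sum_j\int_\Omega|V||\nabla\chi_j|.\tag{3.6}$$

*Step 4: estimates.* On $B(0,3R)$ we have $|V|\lesssim R|\nabla g|^2+g^2/R$. By Caccioppoli's inequality and (3.2),
$$\int_\Omega|V||\nabla\chi|\lesssim R^{n-1}\sup_{|y|\ge R/2}g^2\lesssim\Lambda^{-2\alpha}d^{1-n}.$$
The constants here and in (3.4) do not depend on $\Lambda$ or $M$. Fix $\Lambda$ so that this term is at most $\Phi/2$.

The balls $4B_j$ miss $B(0,d/2)$. So Caccioppoli's inequality, (3.3) and Lemma 2.1(a) give
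$$\int_\Omega|V||\nabla\chi_j|\lesssim R\,t_j^{n-2}\sup_{4B_j}g^2\lesssim\frac{d^{3-2n}}{u(q)^2}\,\frac{\omega(20B_j)^2}{t_j^n}.$$
Now (3.4) and (3.6) yield $u(q)^2d^{n-2}\lesssim\sum_jt_j^{-n}\omega(20B_j)^2$. By the choice of $q$, the left side is $\gtrsim_Mr^{-n}\omega(B(x,r))^2$. With (3.5), this proves (3.1). $\square$

## 4. Non-doubling balls force the ACF functional to drop

We begin the proof of Theorem B. By scaling and symmetry, assume $1=\delta_1\le\delta_2$. Let $u_i$ be the Green function of $\Omega_i$ with pole $p_i$, and set
$$S=\partial\Omega_1\cup\partial\Omega_2,\qquad\mu=\omega_1+\omega_2,\qquad\Theta(y,r)=\frac{\mu(B(y,r))}{r^n}.$$
Points of $S$ lie outside both domains, hence at distance at least $1$ from both poles. For $y\in S$ and $r\le\frac1{10}$, the ACF factors of $u_1,u_2$ satisfy
$$\Big(\frac{\omega_i(B(y,r/2))}{r^n}\Big)^2\lesssim J_i(y,r)\lesssim r^{-2}\operatorname{avg}_{\partial B(y,2r)}u_i^2\lesssim\Theta(y,10r)^2.\tag{4.1}$$
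For the first inequality, test $\Delta u_i=\omega_i$ against a cutoff and use Cauchy–Schwarz. The second is (2.6) for $u_i^2$, since $\Delta u_i^2\ge2|\nabla u_i|^2$. The third is Lemma 2.1(a).

**The good set.** Let
$$G=\big\{x\in\operatorname{supp}\lambda:\ |x-p_1|\le A,\ \ \mu(B(x,r))\le A\,\lambda(B(x,r))\text{ for all }r>0\big\}.$$
Conditions of this form, imposed for all radii, pass to limits of centers. So $G$ is a compact subset of $F$. By (2.1) and (2.5), $\lambda(G^c)\lesssim A^{-1}+A^{-\alpha}$. (The first bound in (2.5) is trivial for $R>\operatorname{diam}\partial\Omega$.) Fix $A\ge1$ so that
$$\lambda(G^c)\le\kappa/2.$$
Theorem B is trivial if $\|\lambda\|\le\kappa$, so assume $\|\lambda\|>\kappa$. Then $G\neq\varnothing$.

Write $d_G=\operatorname{dist}(\cdot,G)$. If $z\in G$ and $|y-z|\le r$, then $B(y,r)\subset B(z,2r)\subset B(y,3r)$. Hence
$$\mu(B(y,r))\le A\,\omega_i(B(y,3r))\qquad\text{if }d_G(y)\le r.\tag{4.2}$$
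For $y\in S$ and $d_G(y)\le r\le\frac1{60}$, it follows from (4.1) that $J(y,6r)>0$ and
$$\Theta(y,r)^4\lesssim J(y,6r)\lesssim\Theta(y,60r)^4.\tag{4.3}$$
Monotonicity of $J$ now gives
$$\Theta(y,r)\lesssim\Theta(y,R)\qquad(y\in S,\ d_G(y)\le r\le R\le1),\tag{4.4}$$
the case $R\le60r$ being trivial.

**The drop.** Let $r_0=L^{-2}$. A *scale* is a number $2^{-k}r_0$ with $k=0,1,2,\dots$, and $\sum_r$ denotes a sum over scales. For a scale $r$, define
$$N_r=\{y\in S:d_G(y)\le r\},\qquad D(y,r)=1-\frac{J(y,r/40)}{J(y,12Lr)}\in[0,1]\quad(y\in N_r).$$
Let $y\in S$, and let $\mathcal R$ be a set of scales $r\ge d_G(y)$ for which $0<a\le J(y,6r)\le b$. Then
$$\sum_{r\in\mathcal R}D(y,r)\lesssim1+\log(b/a).\tag{4.5}$$
To see this, we may assume $\mathcal R$ is finite. The intervals $[r/40,12Lr]$ have bounded overlap, and all but boundedly many of them lie in $[6\min\mathcal R,6\max\mathcal R]$. For those, $D(y,r)$ is at most the increment of the monotone function $\log J(y,\cdot)$ over the interval. For the others, $D\le1$.

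**Lemma 4.1.** *There are constants $M_0\ge1$ and $c_1>0$ with the following property. If $r$ is a scale, $x\in S$ and $\mu(B(x,Lr))>M_0\,\mu(B(x,r))$, then $D(y,r)\ge c_1$ for all $y\in N_r\cap B(x,Lr)$.*

*Proof.* We may assume $D(y,r)\le\frac12$. Trivially $J_i(y,r/40)\lesssim J_i(y,12Lr)$ for each $i$. Since the two products are comparable, it follows that $J_i(y,r/40)\approx J_i(y,12Lr)$ for each $i$.

Let $|x-y|+\frac r{20}\le t\le|x-y|+\frac r{10}$, and let $f_i$ be as in (2.3). Spherical means of $u_i^2$ are nondecreasing, so (4.1) and (4.2) give
$$\|f_i\|_2\gtrsim r\,J_i(y,r/40)^{1/2}\gtrsim r^{1-n}\omega_i(B(y,6Lr))\gtrsim r^{1-n}\mu(B(x,Lr)).$$
By Lemma 2.1(a), $u_i\lesssim r^{1-n}\mu(B(x,r))$ on $B(x,r/5)$. Thus $u_i\le\tau\|f_i\|_2$ on this ball, where $\tau=C/M_0$. The ball covers a fraction at least $\eta=\eta(n,L)>0$ of the sphere $\partial B(y,t)$.

Therefore the functions $\tilde f_i=(f_i-\tau\|f_i\|_2)^+$ have disjoint positivity sets, of total measure at most $1-\eta$. Also $\|\tilde f_i\|_2\ge(1-\tau)\|f_i\|_2$ and $|\nabla\tilde f_i|\le|\nabla f_i|$. As a function of the Rayleigh quotient, $\gamma$ is increasing, concave and zero at zero. So for a.e. $t$, (2.2) gives
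$$\gamma(f_1)+\gamma(f_2)\ge(1-\tau)^2\big(\gamma(\tilde f_1)+\gamma(\tilde f_2)\big)\ge2(1-\tau)^2(1+\eta)\ge2+\eta,$$
provided $M_0$ is large. Integrating (2.3) over these $t$, which are at most $2Lr$, we obtain
$$\log\frac{J(y,12Lr)}{J(y,r/40)}\ge\frac\eta{20L}.\qquad\square$$

## 5. The lower density bound

For a scale $r$ and $M\ge1$, define the non-doubling set
$$U_r(M)=\{x\in N_r:\ \mu(B(x,Lr))>M\mu(B(x,r))\}.$$
We first bound the total drop at doubling points, using Lemma 3.1. We then absorb the non-doubling points, using Lemma 4.1.

**Lemma 5.1.** *For every $M\ge1$,*
$$\sum_r\int_{N_r\setminus U_r(M)}D(x,r)\,d\mu(x)\lesssim_M1.$$

*Proof.* Constants in this proof may depend on $M$. For $y\in S$, put
$$\theta(y)=\limsup_{k\to\infty}\Theta\big(y,d_G(y)+1/k\big).$$
Let $x\in N_r\setminus U_r(M)$, and let $s=d_G+1/k$ with $k\ge1/r$. Then $s(x)\le2r$. For $y\in S\cap B(x,Lr/4)$ we have $s(y)\le Lr/2$, so (4.4) gives
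$$\Theta(y,s(y))\lesssim\Theta(y,Lr/2)\lesssim\Theta(x,Lr)\lesssim\Theta(x,r).\tag{5.1}$$

Since $B(x,Lr)$ meets $G$, it has positive $\mu$-measure, and so does $B(x,r)$. Choose $i$ with $\omega_i(B(x,r))\ge\frac12\mu(B(x,r))$, and apply Lemma 3.1 to $\Omega_i$ with $2M$ in place of $M$. Let $k\to\infty$. By (5.1) and the reverse Fatou lemma,
$$\int_{B(x,Lr/4)}\theta\,d\mu\gtrsim\Theta(x,r)\,\mu(B(x,Lr)),\qquad\text{while}\quad\theta\lesssim\Theta(x,r)\ \text{ on }S\cap B(x,Lr/4).$$
Hence $\theta\approx\Theta(x,r)$ on a fixed fraction of $B(x,Lr)$, measured by $\mu$. Moreover $\Theta(x,r)^4\approx J(x,6r)$, by (4.3) and doubling.

For $m\in\mathbb Z$ and suitable constants $C_1$ and $c$, let
$$E_m=\{y\in S:\ C_1^{-1}2^m\le\theta(y)^4\le C_12^m\},$$
$$Y_m=\{x:\ \mu(E_m\cap B(x,t))>c\,\mu(B(x,t))\text{ for some }t>0\}.$$
We have shown that $x\in Y_m$ whenever $x\in N_r\setminus U_r(M)$ and $2^m\le J(x,6r)<2^{m+1}$. For fixed $x$ and $m$, the sum of $D(x,r)$ over such scales is $\lesssim1$, by (4.5). By (2.1) and the bounded overlap of the sets $E_m$, the sum in the lemma is therefore
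$$\lesssim\sum_m\mu(Y_m)\lesssim\sum_m\mu(E_m)\lesssim1.\qquad\square$$

**Lemma 5.2.** *We have*
$$\sum_r\int_{N_r}D(x,r)\,d\mu(x)\lesssim1,\qquad\sum_r\mu(U_r(M))\lesssim\frac1M\quad(M\ge M_0).$$

*Proof.* Put $a_r=\int_{N_r}D(x,r)\,d\mu(x)$ and $b_r=\mu\{r<d_G\le2Lr\}$. Then $a_r\le2$ and $\sum_rb_r\lesssim1$.

Let $M\ge M_0$, and let $\{x_j\}$ be a maximal $r$-separated subset of $U_r(M)$. The balls $B(x_j,Lr)$ have bounded overlap. By Lemma 4.1, every $y\in S$ in one of them satisfies either $r<d_G(y)\le2Lr$, or $y\in N_r$ and $D(y,r)\ge c_1$. Hence
$$\mu(U_r(M))\le\sum_j\mu(B(x_j,r))\le\frac1M\sum_j\mu(B(x_j,Lr))\le\frac{C_2}M(a_r+b_r),\tag{5.2}$$
with $C_2$ independent of $M$. Take $M_1=\max(M_0,2C_2)$. Since $D\le1$,
$$a_r\le\int_{N_r\setminus U_r(M_1)}D(x,r)\,d\mu(x)+\tfrac12(a_r+b_r).$$
Absorb $\frac12a_r$ and sum over $r$. Lemma 5.1 gives $\sum_ra_r\lesssim1$, and then (5.2) gives the second assertion. $\square$

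**The set $K$.** For $M\ge M_0$, discard the points $x\in G$ that satisfy one of the following:

1. $x\in U_r(M)$ for some scale $r$;
2. $\sum_rD(x,r)>M$;
3. $\mu(B(x,r_0/6))<1/M$.

The first two sets have $\mu$-measure $\lesssim1/M$ by Lemma 5.2. So does the third: since $\operatorname{diam}G\le2A$, it is covered by boundedly many balls $B(x,r_0/6)$ centered on it. Fix $M$ so that the discarded set has $\mu$-measure at most $\kappa/2$. From now on $M$ is one of our constants.

Let $x$ be a remaining point and $r$ a scale. By (4.1), doubling at the scale $r/16$, and (4.3),
$$J(x,r)\lesssim\Theta(x,10r)^4\lesssim\Theta(x,r/16)^4\lesssim J(x,r/2).$$
Thus $J(x,r/2)/J(x,r)$ is bounded below. This ratio also lies in $[1-D(x,r),1]$, so
$$\log\frac{J(x,r)}{J(x,r/2)}\lesssim D(x,r).$$
Summing over scales gives $J(x,t)\gtrsim J(x,r_0)\gtrsim\Theta(x,r_0/6)^4\gtrsim1$ for all $t\le\frac1{10}$. By (4.1), there is $c_2>0$ such that every remaining point belongs to the compact set
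$$K=\{x\in G:\ \Theta(x,r)\ge c_2\text{ for all }0<r\le1\}.$$
So $\lambda(K^c)\le\kappa$, and in particular $K\ne\varnothing$. The definition of $G$ gives the lower bound in (1.2), and (4.4) with $R=1$ gives the upper bound.

## 6. The uniformly rectifiable set

Write $d_K=\operatorname{dist}(\cdot,K)\ge d_G$. For each scale $r<r_0$, let $X_r$ be a maximal $r$-separated subset of $\{x\in S:4r\le d_K(x)<8r\}$. Let $X_{r_0}$ be a maximal $r_0$-separated subset of $\{x\in\mathbb R^{n+1}:d_K(x)=4r_0\}$. Each $X_r$ is finite, and $\#X_{r_0}\lesssim1$.

Call the balls $B(x,r)$ with $x\in X_r$ *Whitney balls*. On such a ball, $3r<d_K<9r$. Let $P$ be any hyperplane meeting $K$, and define
$$\Sigma=K\cup P\cup\bigcup_r\bigcup_{x\in X_r}\partial B(x,r).$$
The spheres accumulate only on $K$, so $\Sigma$ is closed. We check the hypotheses of David's theorem.

**Upper regularity.** For $y\in S$, let
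$$w_r(y)=\begin{cases}D(y,r)&\text{if }d_K(y)\le r,\\ 1&\text{if }r<d_K(y)<9r,\\ 0&\text{otherwise.}\end{cases}$$
By (1.2) and (4.1), $J(y,6r)\approx1$ for all scales $r\ge d_K(y)$. So (4.5) gives $\sum_rw_r\lesssim1$. We claim that
$$r^n\lesssim\int_{B(x,9r)}w_r\,d\mu\qquad(x\in X_r,\ r<r_0).\tag{6.1}$$
Take $x'\in K$ with $|x-x'|<8r$, so that $\mu(B(x',r))\gtrsim r^n$. If $\mu(B(x,Lr))\le M_0\mu(B(x,r))$, then $\mu(B(x,r))\gtrsim r^n$, and $w_r=1$ on $S\cap B(x,r)$. Otherwise Lemma 4.1 gives $w_r\ge c_1$ on $S\cap B(x',r)$. This proves (6.1).

Now fix a ball $B(z,R)$. The lower density bound on $K$ gives $\mathcal H^n|_K\lesssim\mu$ [Ma, Theorem 6.9]. Also $\mu(B(x,t))\lesssim t^n$ for all $x\in K$ and $t>0$. Hence $K$ contributes $\lesssim R^n$ to $\mathcal H^n(\Sigma\cap B(z,R))$. So do $P$ and each individual sphere.

If a sphere of radius $r>R$ meets $B(z,R)$, then its center is within $2r$ of $z$, and $2r<d_K(z)<10r$. There are boundedly many such spheres, and boundedly many of radius $r_0$.

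The other spheres meeting $B(z,R)$ have $r\le R$ and $r<r_0$. If there are any, then $d_K(z)\le10R$. For each fixed $r$ the balls $B(x,9r)$, $x\in X_r$, have bounded overlap. By (6.1), the total area of these spheres is
$$\lesssim\int_{B(z,11R)}\sum_rw_r\,d\mu\lesssim\mu(B(z,11R))\lesssim R^n.$$
Therefore $\mathcal H^n(\Sigma\cap B(z,R))\lesssim R^n$.

**Separation.** We claim that, for $z\in\Sigma$ and $R>0$, the ball $B(z,R)$ contains two balls $B_1,B_2$ of radius $\gtrsim R$ such that every path from $B_1$ to $B_2$ meets $\Sigma$.

First let $z\in K$ and $R\le r_0$. By (1.2) and Lemma 2.1(c), there is $c\in(0,1)$ such that, for every $t\le r_0$ and $i=1,2$, the set $\Omega_i\cap B(z,t)$ contains a ball of radius $ct$ on which $d_K\ge ct$. Let $B_1$ be this ball for $i=1$, $t=R$. Let $B_2$ be this ball for $i=2$, $t=cR/3$. Then $d_K\ge cR$ on $B_1$ and $d_K<cR/3$ on $B_2$, so no Whitney ball meets both.

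Consider a path from $B_1$ to $B_2$. If it reaches $\{d_K=4r_0\}$, it meets a Whitney ball. Otherwise it crosses $\partial\Omega_1$ at a point with $d_K<4r_0$, and that point lies in $K$ or in a Whitney ball. The path is not contained in any Whitney ball, so if it meets one, it meets its boundary. In every case it meets $\Sigma$.

The remaining cases are immediate.

- If $z\in P$, or if $z$ lies on a sphere of radius $r\ge R/20$, use the two sides of that plane or sphere.
- If $z\in K$ and $r_0<R\le4A$, use the balls found for $R=r_0$.
- If $z\in K$ and $R>4A$, then $B(z,R)\supset B(z',R/2)$ with $z'\in P$.
- If $z$ lies on a sphere of radius $r<R/20$, then $B(z,R)\supset B(z',R/2)$ with $z'\in K$.

**Lower regularity.** Shrink one of $B_1,B_2$ so that $B_2=B_1+v$. Each segment $[w,w+v]$ with $w\in B_1$ meets $\Sigma\cap B(z,R)$. Projecting along $v$ gives $\mathcal H^n(\Sigma\cap B(z,R))\gtrsim R^n$.

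**Balls in different components.** For large $N$, each $B_i$ contains $\gtrsim N^{n+1}$ disjoint balls of radius $R/N$. By upper and lower regularity, at most $CN^n$ of them have a concentric half that meets $\Sigma$. Fixing $N$ large, we find in each $B_i$ a ball of radius $\gtrsim R$ disjoint from $\Sigma$. By separation, these two balls lie in different components of $\mathbb R^{n+1}\setminus\Sigma$.

David's theorem now shows that $\Sigma$ is UR. This completes the proof of Theorem B. $\square$

## 7. Proof of Theorem A

By (2.4), $\omega_i(B)\ge c_0$. Let $\mu=\omega_1+\omega_2$ and $E=B\cap\{d\omega_1/d\mu\le d\omega_2/d\mu\}$. Then
$$\lambda(B)=\omega_1(E)+\omega_2(B\setminus E).$$
Either $\omega_1(E)>\varepsilon\,\omega_1(B)\ge c_0\varepsilon$, or (1.1) gives $\omega_2(B\setminus E)\ge c_0-\varepsilon'\ge c_0/2$. In both cases $\lambda(B)\ge c_0\varepsilon/2$.

Since $\delta_i\le r(B)/4\le\operatorname{diam}\partial\Omega_i$, Theorem B applies with $\kappa=c_0\varepsilon/4$. It gives
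$$\omega_i(\Sigma\cap F\cap B)\ge\lambda(K\cap B)\ge c_0\varepsilon/4\qquad(i=1,2).$$
By the upper bound in (1.2),
$$\mathcal H^n(\Sigma\cap F\cap B)\ge\mathcal H^n(K\cap B)\gtrsim\ell^n\,\omega_1(K\cap B)\gtrsim\ell^n.$$

It remains to show that $\ell\gtrsim\delta_1$. We may assume $\ell\le\delta_1/10$. Take $x\in K$. By (1.2) and Lemma 2.1(a),(b) with $R=\delta_1$,
$$1\lesssim\omega_1(B(x,\ell))\lesssim\ell^{n-1}\sup_{B(x,2\ell)}u_1\lesssim(\ell/\delta_1)^{n-1+\alpha}.$$
So $\mathcal H^n(\Sigma\cap F\cap B)\gtrsim\delta_1^n$. When $\delta_1\ge a\,r(B)$, this is the last assertion of Theorem A. $\square$
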